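\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\sign}{sign}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\dxt}{\dot{\mathbf{x}}}

\begin{document}

\title[Stability of chemotactic clusters]{A short proof of the stability of
chemotactic clusters with discontinuous advection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Calvez and Hoffmann on the nonlinear
stability of bacterial clusters driven by the sign of a chemical gradient. In
the frame of the chemoattractant peak, the cell flux solves a heat equation with
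a drift and a point source. After symmetrization, the Cauchy--Schwarz inequality
shows that this source can be absorbed without using the spectral gap. No
improved Poincar\'e inequality is needed, and the nonlinear remainder is a
single term. The same estimate yields the optimal rate of relaxation, and
exponential convergence of the position of the cluster.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the stability of the clusters formed by bacteria that attract
one another through a chemical signal \cite{Mittal}. When the cells react only
to the direction of the gradient, as in \cite{Saragosti}, their density
$\rho(t,x)\geq0$ and the signal $S(t,x)$ obey
\begin{equation}\label{eq:model}
\partial_t\rho=\partial_x^2\rho-\chi\,\partial_x\big(\rho\,\sign(\partial_xS)\big)\,,
\qquad -\partial_x^2S+\alpha S=\rho\,,\qquad x\in\R\,,
\end{equation}
with $\chi,\alpha>0$. The mass is conserved, and by homogeneity we may fix it to
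be $2/\chi$. All translates of $\rho_\infty(x)=e^{-\chi|x|}$ are then stationary
states. Calvez and Hoffmann \cite{CH} proved that this family is locally stable
for the norm
\[
\|f\|_{H^1_\chi}^2=\int_\R\left(\Big|\frac f{\rho_\infty}\Big|^2
+\Big|\partial_y\Big(\frac f{\rho_\infty}\Big)\Big|^2\right)\rho_\infty\,\rd y\,,
\]
which is equivalent to the $H^1(\R)$ norm of $e^{\chi|y|/2}f$. They assume that
$S(0,\cdot)$ has a single critical point. They follow this peak $\bx(t)$ in
time, and study the profile $\tilde\rho(t,y)=\rho(t,\bx(t)+y)$.

As in \cite{CH}, well-posedness is not discussed, and solutions are taken to be
regular enough for the energy method. Precisely, a \emph{solution} is a
non-negative distributional solution $\rho\in\mathcal C([0,\infty);H^1_\chi)$ of
\eqref{eq:model} with the following property. On any compact time interval $I$
during which $S$ has a single, non-degenerate critical point $\bx(t)$, the
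function $\bx$ is absolutely continuous and the dissipation is finite:
\begin{equation}\label{eq:reg}
\int_I\int_\R\big|\partial_y^2(\tilde\rho/\rho_\infty)\big|^2\rho_\infty\,\rd y\,\rd t<\infty\,.
\end{equation}
The calculations of \cite{CH} use these properties as well. The value of
$\sign(0)\in[-1,1]$ plays no role. We prove the following form of their theorem.

\begin{theorem}\label{thm:main}
There exist $\eps_0,C>0$, depending only on $\chi$ and $\alpha$, with the
following property. Let $\rho$ be a solution of mass $2/\chi$ such that
$S(0,\cdot)$ has a unique critical point $\bx(0)$, and such that
\[
\|\tilde\rho(0,\cdot)-\rho_\infty\|_{H^1_\chi}\leq\eps
\qquad\text{for some }\eps\in(0,\eps_0]\,.
\]
Then $S(t,\cdot)$ has a unique critical point $\bx(t)$, its global maximum, for
every $t\geq0$, and there is $\bx_\infty\in\R$ such that
\begin{equation}\label{eq:main}
(\forall t\geq0)\quad
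\|\tilde\rho(t,\cdot)-\rho_\infty\|_{H^1_\chi}+|\bx(t)-\bx_\infty|
\leq C\eps\,e^{-\chi^2t/4}\,.
\end{equation}
\end{theorem}

Let us compare this with the original statement. (Numbered references to
\cite{CH} follow the arXiv version.)
\begin{enumerate}
\item In \cite[Theorem 1.3]{CH}, the profile converges at any rate below
\[
\gamma_0=\frac{\chi^2}{4}\cdot\frac{\chi+\sqrt\alpha}{\chi+2\sqrt\alpha}\,.
\]
Since $\gamma_0<\chi^2/4$, Theorem~\ref{thm:main} contains that result. The rate
$\chi^2/4$ is optimal, see Remark~\ref{rem:sharp}.
\item In \cite{CH}, the peak converges without a rate, and a large total
displacement is not excluded. By \eqref{eq:main}, the convergence is exponential
and the displacement is $\mathcal O(\eps)$.
\end{enumerate}

\subsection*{Method.}
Our unknown is the symmetrized flux
$W=e^{\chi|y|/2}(\partial_y\tilde\rho+\chi\sign(y)\tilde\rho)$. With
$\beta=\sqrt\alpha+\chi/2$ and unweighted $L^2$ norms, it satisfies
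\[
\frac12\frac{\rd}{\rd t}\|W\|^2+\frac{\chi^2}4\|W\|^2+\|\partial_yW\|^2
=2\beta\,W(t,0)^2+\text{higher-order terms}\,.
\]
The choice of frame means that $W$ is orthogonal to $e^{-\beta|y|}$. By
Cauchy--Schwarz, this gives $4\beta W(t,0)^2\leq\|\partial_yW\|^2$. Hence half
of the gradient term absorbs the source, and the other half handles the
nonlinearity and the motion of the peak. The term $\frac{\chi^2}4\|W\|^2$ is left
intact and gives the rate. This replaces the improved Poincar\'e inequality
\cite[Proposition 3.1]{CH}, whose proof by an integral kernel is the longest
part of the original argument. Moreover, because the flux solves a closed
equation, only one energy has to be estimated, where \cite{CH} combines three.

\subsection*{Earlier work.}
We know of no proof other than that of \cite{CH}, and we owe the framework to
that paper: the moving frame, the two conservation laws, the formula for $\dxt$,
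the energy $\|W\|^2$, and the use of a maximum principle for $\partial_xS$. Our
inequality \eqref{eq:trace} is an unweighted version of \cite[Lemma 3.5]{CH}.
Calvez and Hoffmann also suggested that merging their two functional
inequalities would improve the rate, and the conjugation by $e^{\chi|y|/2}$
appears in their spectral heuristics. Such conjugations are classical in the
stability theory of waves \cite{Sattinger}. Integration by parts against
$\sign(y)e^{-|y|}$ is the standard route to the Poincar\'e inequality for the
exponential law \cite{BL}. No result of \cite{CH} is used below.

\section{The peak and the moving frame}\label{sec:frame}

We write $\kappa=\sqrt\alpha$ and $K(x)=\frac1{2\kappa}e^{-\kappa|x|}$, so that
\[
S=K*\rho>0\,,\qquad |K'|=\kappa K\,,\qquad K''=\alpha K-\delta_0\,,\qquad
\int_\R\alpha K=1\,.
\]
The letter $C$ denotes constants depending only on $\chi$ and $\alpha$.

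Both $P=\partial_xS$ and $\partial_xP=\alpha S-\rho$ are continuous in $(t,x)$.
Hence a zero of $P$ at which $\partial_xP<0$ lies on a locally unique continuous
curve of such zeros. We assume for now that the unique critical point $\bx(0)$
is of this kind; this will be checked in Section~\ref{sec:relax}. We denote by
$\bx:[0,T)\to\R$ the maximal continuous curve issued from it along which
\[
P(t,\bx(t))=0\,,\qquad a(t):=-\partial_x^2S(t,\bx(t))>0\,.
\]

\subsection{Persistence of a single peak}

\begin{proposition}\label{prop:peak}
For all $t\in[0,T)$ and $x\in\R\setminus\{\bx(t)\}$, we have
$\sign P(t,x)=-\sign(x-\bx(t))$.
\end{proposition}

We argue in the fixed frame, so that nothing is presupposed about the number of
critical points. With $\sigma=\sign P$, convolution of \eqref{eq:model} with $K$
gives
\begin{equation}\label{eq:S}
\partial_tS-\partial_x^2S=-\chi K'*(\sigma\rho)\,.
\end{equation}
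The next lemma serves only to prevent critical points from entering from
infinity.

\begin{lemma}\label{lem:barrier}
There is $\delta>0$ such that, for every $t_0\geq0$, one can find arbitrarily
large $R$ with $P(t,R)<0$ for all $t\in[t_0,t_0+\delta]$.
\end{lemma}

\begin{proof}
The function $q=\partial_x\log S=P/S$ satisfies $|q|\leq\kappa$ and
$\partial_xq=\alpha-\rho/S-q^2\leq\alpha$. By \eqref{eq:S},
\[
\partial_tq-\partial_x^2q=\partial_xh\,,\qquad
h=q^2-\chi\,\frac{K'*(\sigma\rho)}S\,,\qquad |h|\leq\alpha+\chi\kappa\,.
\]
Set $c=\frac13\min(\kappa,\chi/2)$. As $\rho(t_0,x)=\mathcal O(e^{-\chi|x|/2})$,
we have $e^{2cx}S(t_0,x)\to0$ when $x\to+\infty$. Hence $q(t_0,z)<-2c$ for some
arbitrarily large $z$, and then $q(t_0,\cdot)\leq-c$ on $[z,z+c/\alpha]$. If $R$
is the midpoint of this interval, then $q(t_0,x)\leq-c+C|x-R|$ on $\R$. Duhamel's
formula with the heat kernel $\Gamma_\tau$ yields
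\[
q(t_0+\tau,R)\leq-c+C\int_\R|x|\,\Gamma_\tau(x)\,\rd x
+C\int_0^\tau\|\partial_x\Gamma_\theta\|_{L^1}\,\rd\theta\leq-c+C\sqrt\tau\,,
\]
which is negative for $\tau\leq\delta$ if $\delta=\delta(\chi,\alpha)$ is small.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:peak}]
By reflection, it suffices to consider $x>\bx(t)$. The claim holds at $t=0$. We
assume it at time $t_0$ and extend it to $[t_0,t_1]$, for any $t_1<T$ with
$t_0<t_1\leq t_0+\delta$. Take $R>\max_{[t_0,t_1]}\bx$ as in
Lemma~\ref{lem:barrier}, and let
\[
Q=\{(t,x):\ t_0\leq t\leq t_1\,,\ \bx(t)<x\leq R\}\,.
\]
In $Q$, the function $P$ is negative at $t=t_0$, at $x=R$, and near the curve
$\bx$, because $a>0$. If it is not negative on all of $Q$, it therefore has an
earliest zero $(t_*,x_*)\in Q$, with $t_*>t_0$ and $x_*<R$.

On a small rectangle $(t_*-\eta,t_*)\times(x_*-\eta,x_*+\eta)$ with closure in
$Q$, we have $P<0$, so $\sigma=-1$. Differentiating \eqref{eq:S} and using
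$\rho=\alpha K*\rho-\partial_xP$, we find on this rectangle
\[
\partial_tP-\partial_x^2P=-\chi\rho-\chi\alpha K*(\sigma\rho)
=\chi\,\partial_xP-\chi\alpha K*\big((1+\sigma)\rho\big)\leq\chi\,\partial_xP\,.
\]
Thus $P$ is a continuous subsolution of a parabolic equation with constant
coefficients. It is non-positive on the sides of the rectangle and negative on
its bottom. The strong maximum principle gives $P(t_*,x_*)<0$, a contradiction.
We conclude by taking $R$ arbitrarily large.
\end{proof}

\subsection{Flux and conservation laws}

From here on we use the variable $y=x-\bx(t)$ for $t<T$, omit the tildes, and
write $s=\sign(y)$. Integrals without limits are over $y\in\R$, and $\|\cdot\|$
is the norm of $L^2(\R)$. By Proposition~\ref{prop:peak}, the model becomes
\begin{equation}\label{eq:rho}
\partial_t\rho=\partial_y(j+\dxt\rho)\,,\qquad j:=(\partial_y+\chi s)\rho\,.
\end{equation}
Since $(\partial_y+\chi s)\rho_\infty=0$, the functions
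\[
g:=e^{\chi|y|/2}(\rho-\rho_\infty)\,,\qquad W:=e^{\chi|y|/2}j
\]
satisfy
\begin{equation}\label{eq:gW}
W=\partial_yg+\frac\chi2sg\,,\qquad
\|\rho-\rho_\infty\|_{H^1_\chi}^2=\|g\|^2+\|W\|^2\,.
\end{equation}
Our regularity assumptions give $W\in\mathcal C(I;L^2)\cap L^2(I;H^1)$ for every
compact interval $I\subset[0,T)$.

The condition $\partial_yS(t,0)=0$ reads $\int s\rho\,e^{-\kappa|y|}=0$.
Integrating by parts, we get
$\int je^{-\kappa|y|}=(\kappa+\chi)\int s\rho\,e^{-\kappa|y|}=0$. So the
conservation of mass and the centring of the frame take the same form:
\begin{equation}\label{eq:CL}
\int g\,e^{-\chi|y|/2}=0\,,\qquad \int We^{-\beta|y|}=0\,,\qquad
\beta=\kappa+\frac\chi2\,.
\end{equation}

\subsection{Velocity of the peak}

Integration by parts on each half-line gives, for $f\in H^1(\R)$ and $b>0$,
\begin{equation}\label{eq:ibp}
\int sf'e^{-b|y|}=b\int fe^{-b|y|}-2f(0)\,.
\end{equation}

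\begin{lemma}\label{lem:xdot}
For almost every $t<T$, we have $\dxt(t)=-W(t,0)/a(t)$.
\end{lemma}

\begin{proof}
We differentiate $\int s\rho\,e^{-\kappa|y|}=0$ in time, and use \eqref{eq:rho}
and \eqref{eq:ibp}:
\[
0=\kappa\int(j+\dxt\rho)e^{-\kappa|y|}-2j(t,0)-2\dxt\rho(t,0)
=-2W(t,0)-2\dxt\big(\rho(t,0)-\alpha S(t,0)\big)\,.
\]
The last bracket equals $a(t)$.
\end{proof}

\section{Energy estimates}

\subsection{A trace inequality}

The following lemma will be applied once to each conservation law.

\begin{lemma}\label{lem:trace}
Every $f\in H^1(\R)$ satisfies
\begin{equation}\label{eq:square}
\Big\|f'\pm\frac\chi2sf\Big\|^2=\|f'\|^2+\frac{\chi^2}4\|f\|^2\mp\chi f(0)^2\,.
\end{equation}
If moreover $\int fe^{-b|y|}=0$ for some $b>0$, then
\begin{equation}\label{eq:trace}
4b\,f(0)^2\leq\|f'\|^2\,.
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{eq:square}, expand the square and use $\int sff'=-f(0)^2$. For
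\eqref{eq:trace}, identity \eqref{eq:ibp} gives
$2|f(0)|\leq\|f'\|\,\|e^{-b|y|}\|=\|f'\|/\sqrt b$.
\end{proof}

The first application shows that $W$ controls the whole perturbation.

\begin{lemma}\label{lem:control}
Let $\rho\in H^1_\chi$ have mass $2/\chi$. Define $g$, $W$ as above, and
$a=\rho(0)-\alpha(K*\rho)(0)$. Then
\begin{equation}\label{eq:equiv}
\|\rho-\rho_\infty\|_{H^1_\chi}\leq C\|W\|\,,
\end{equation}
and there is $r=r(\chi,\alpha)>0$ such that $\|W\|\leq r$ implies
\begin{equation}\label{eq:coeff}
a\geq\frac\chi{4\beta}\,,\qquad \chi\Big(\frac{2\rho(0)}a-1\Big)\leq3\beta\,.
\end{equation}
\end{lemma}

\begin{proof}
By the mass constraint, \eqref{eq:trace} applies to $g$ with $b=\chi/2$.
Together with \eqref{eq:gW} and \eqref{eq:square}, it gives
\[
\|W\|^2\geq\frac12\|g'\|^2+\frac{\chi^2}4\|g\|^2\,.
\]
This proves \eqref{eq:equiv}, and also
$\|\rho-\rho_\infty\|_{L^\infty}\leq\|g\|_{L^\infty}\leq C\|W\|$. Therefore
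$\rho(0)$ and $a$ are within $C\|W\|$ of their equilibrium values $1$ and
$\chi/(\chi+\kappa)$. For these values, $a>\chi/(2\beta)$ and
$\chi(2\rho(0)/a-1)=\chi+2\kappa=2\beta$. So \eqref{eq:coeff} holds for small
$r$.
\end{proof}

\subsection{Dissipation of the flux}

We set $N(t)=\|W(t,\cdot)\|^2$.

\begin{proposition}\label{prop:diss}
The function $N$ is locally absolutely continuous on $[0,T)$. At almost every
time at which $N\leq r^2$,
\begin{equation}\label{eq:diss}
\dot N+\frac{\chi^2}2N+\beta\,W(t,0)^2\leq4\beta N^2\,.
\end{equation}
\end{proposition}

\begin{proof}
We apply $\partial_y+\chi s$ to the equation
$\partial_t\rho=\partial_yj+\dxt\,\partial_y\rho$. Since $s'=2\delta_0$, we have
$(\partial_y+\chi s)\partial_y\rho=\partial_yj-2\chi\rho(t,0)\delta_0$, and so
\[
\partial_tj=(\partial_y+\chi s)\partial_yj
+\dxt\big(\partial_yj-2\chi\rho(t,0)\delta_0\big)\,.
\]
In terms of $V:=e^{\chi|y|/2}\partial_yj=\partial_yW-\frac\chi2sW$, this is
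\begin{equation}\label{eq:W}
\partial_tW=\Big(\partial_y+\frac\chi2s\Big)V
+\dxt\big(V-2\chi\rho(t,0)\delta_0\big)\,.
\end{equation}
Locally in time, $W\in L^2_tH^1_y$, $V\in L^2_tL^2_y\cap L^\infty_tH^{-1}_y$, and
$\dxt\in L^2_t$ by Lemma~\ref{lem:xdot}. Hence
$\partial_tW\in L^2_tH^{-1}_y$. These properties of $W$ and $\partial_tW$ imply
that $N$ is locally absolutely continuous, with
$\dot N=2\langle\partial_tW,W\rangle$ \cite[Chapter III, Lemma 1.2]{Temam}. As
$\int VW=-\frac\chi2\int sW^2$, we obtain
\[
\frac12\dot N=-\|V\|^2-\dxt\Big(\frac\chi2\int sW^2+2\chi\rho(t,0)W(t,0)\Big)\,.
\]
By \eqref{eq:square} and Lemma~\ref{lem:xdot}, this is the exact identity
\[
\frac12\dot N+\frac{\chi^2}4N+\|\partial_yW\|^2
=\chi\Big(\frac{2\rho(t,0)}a-1\Big)W(t,0)^2+\frac\chi{2a}\,W(t,0)\int sW^2\,.
\]
On the left, $\|\partial_yW\|^2\geq4\beta W(t,0)^2$ by \eqref{eq:CL} and
\eqref{eq:trace}. When $N\leq r^2$, \eqref{eq:coeff} bounds the right-hand side
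by
\[
3\beta W(t,0)^2+2\beta|W(t,0)|\,N\leq\frac72\beta W(t,0)^2+2\beta N^2\,.
\]
This proves \eqref{eq:diss}.
\end{proof}

\section{Relaxation at the optimal rate}\label{sec:relax}

\begin{proof}[Proof of Theorem~\ref{thm:main} -- Step 1: decay of the profile]
Let $\eps_0=\min\big(r/2,\ \chi/\sqrt{128\beta}\big)$. By \eqref{eq:gW}, we have
$N(0)\leq\eps^2\leq r^2$. So $a(0)>0$ by Lemma~\ref{lem:control}, as was assumed
in Section~\ref{sec:frame}.

Suppose that $t<T$ and that $N(\tau)\leq4\eps^2e^{-\chi^2\tau/2}$ for
$0\leq\tau\leq t$. Then $N\leq r^2$ on $[0,t]$. Multiplying \eqref{eq:diss} by
$e^{\chi^2\tau/2}$ and integrating, we find
\begin{equation}\label{eq:boot}
e^{\chi^2t/2}N(t)+\beta\int_0^te^{\chi^2\tau/2}\,W(\tau,0)^2\,\rd\tau
\leq\eps^2+\frac{128\beta}{\chi^2}\,\eps^4\leq2\eps^2\,.
\end{equation}
This strictly improves the supposed bound. By continuity of $N$, the estimate
\eqref{eq:boot} holds on all of $[0,T)$, and so does \eqref{eq:coeff}. By
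\eqref{eq:equiv},
$\|\rho(t,\cdot)-\rho_\infty\|_{H^1_\chi}\leq C\eps e^{-\chi^2t/4}$ on $[0,T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} -- Step 2: motion of the peak]
Lemma~\ref{lem:xdot} and \eqref{eq:coeff} give $|\dxt(t)|\leq C|W(t,0)|$. By
Cauchy--Schwarz and \eqref{eq:boot}, for every $t<T$,
\[
\int_t^T|\dxt|\,\rd\tau
\leq C\Big(\int_0^Te^{\chi^2\tau/2}W(\tau,0)^2\,\rd\tau\Big)^{1/2}
\Big(\int_t^\infty e^{-\chi^2\tau/2}\,\rd\tau\Big)^{1/2}
\leq C\eps e^{-\chi^2t/4}\,.
\]
Hence $\bx(t)$ has a limit $\bx_\infty$ as $t\to T$, and
$|\bx(t)-\bx_\infty|\leq C\eps e^{-\chi^2t/4}$. If $T$ were finite, then
$(T,\bx_\infty)$ would be a zero of $P$ with $\partial_xP\leq-\chi/(4\beta)$,
and the curve $\bx$ could be continued beyond $T$. Therefore $T=\infty$. This
proves \eqref{eq:main}, and Proposition~\ref{prop:peak} shows that $\bx(t)$ is
at all times the only critical point of $S$ and its global maximum.
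\end{proof}

\begin{remark}[Optimality of the rate]\label{rem:sharp}
Take $\rho_0=(1+\eta v_0)\rho_\infty$, where $v_0\in\mathcal C_c^\infty(\R)$ is
even and non-zero, $\int v_0\rho_\infty=0$, and $\eta>0$ is small. Let $\rho$
solve the linear equation \eqref{eq:rho} with $\dxt=0$. It is even and positive.
It is also decreasing on $y>0$, by the maximum principle for $\partial_y\rho$,
whose boundary value is $-\chi\rho(t,0)$. Then $S$ is even with
$\partial_yS<0$ on $y>0$, so $\rho$ solves \eqref{eq:model} with $\bx\equiv0$.
Since $W$ is odd, \eqref{eq:W} reduces to
$\partial_tW=\partial_y^2W-\frac{\chi^2}4W$, whence
\[
e^{\chi^2t/2}N(t)=\frac1{2\pi}\int_\R e^{-2t\xi^2}\,|\widehat W(0,\xi)|^2\,\rd\xi\,.
\]
The function $\widehat W(0,\cdot)$ is analytic and non-zero, so this integral
does not decay exponentially. Thus \eqref{eq:main} fails for every rate larger
than $\chi^2/4$.
\end{remark}

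\begin{thebibliography}{9}

\bibitem{BL}
{\sc Bobkov, S., and Ledoux, M.}
Poincar\'e's inequalities and Talagrand's concentration phenomenon for the
exponential distribution.
{\em Probab. Theory Related Fields 107} (1997), 383--400.

\bibitem{CH}
{\sc Calvez, V., and Hoffmann, F.}
Nonlinear stability of chemotactic clustering with discontinuous advection.
{\em Ann. Fac. Sci. Toulouse Math. (6) 32}, 2 (2023), 287--318.
arXiv:2009.11048.

\bibitem{Mittal}
{\sc Mittal, N., Budrene, E.~O., Brenner, M.~P., and van Oudenaarden, A.}
Motility of {\em Escherichia coli} cells in clusters formed by chemotactic
aggregation.
{\em Proc. Natl. Acad. Sci. USA 100} (2003), 13259--13263.

\bibitem{Saragosti}
{\sc Saragosti, J., Calvez, V., Bournaveas, N., Buguin, A., Silberzan, P., and
Perthame, B.}
Mathematical description of bacterial traveling pulses.
{\em PLoS Comput. Biol. 6} (2010), e1000890.

\bibitem{Sattinger}
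{\sc Sattinger, D.~H.}
On the stability of waves of nonlinear parabolic systems.
{\em Adv. Math. 22} (1976), 312--355.

\bibitem{Temam}
{\sc Temam, R.}
{\em Navier--Stokes Equations: Theory and Numerical Analysis}.
North-Holland, Amsterdam, 1977.

\end{thebibliography}

\end{document}
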